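\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Fredholm and blowup criteria for the Wunsch equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wunsch equation
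\[
\omega_t+u\omega_x+2u_x\omega=0,\qquad \omega=Hu_x,
\]
describes geodesics of the $\dot H^{1/2}$-metric on $\Diff(S^1)/\Rot(S^1)$. Let $\theta(t,x)$ be the time integral of $\omega$ along the trajectory of $x$. We prove that the exponential map of this metric, and of its two nondegenerate variants, is Fredholm at $tu_0$ if and only if $\theta(t,\cdot)$ omits the nonzero multiples of $\pi$. All nonconstant geodesics of the homogeneous metric blow up. We show that $\theta$ can become arbitrarily large before this happens, even for data that are small in $H^{3/2}$. On the other hand, the solution with $u_0=-\sin x$ blows up with $\abs{\theta}<\pi$. This disproves the localized Beale--Kato--Majda conjecture of Bauer, Kolev and Preston. We prove a corrected version: a solution blows up at time $T$ if and only if $\theta(T,\cdot)$ is somewhere infinite or discontinuous.
\end{abstract}

\maketitle

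\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

This article concerns the exponential map and the singularities of the Euler--Arnold equation
\begin{equation}\label{main}
\omega_t+u\omega_x+2u_x\omega=0,\qquad \omega=Au,\qquad x\in S^1=\RR/2\pi\ZZ .
\end{equation}
Let $H$ be the Hilbert transform, $He^{inx}=-i\sgn(n)e^{inx}$, let $\Lambda=H\partial_x$, and let $\mu(u)$ be the mean of $u$. We consider the three inertia operators
\[
A=\Lambda,\qquad A=\Lambda+\mu,\qquad A=\Lambda+1 .
\]
They define the right-invariant $\dot H^{1/2}$-metric on $\Diff(S^1)/\Rot(S^1)$ and the $\mu H^{1/2}$- and $H^{1/2}$-metrics on $\Diff(S^1)$. For $A=\Lambda$, equation \eqref{main} is the Wunsch equation \cite{Wun}, the member $a=-1/2$ of the generalized Constantin--Lax--Majda family \cite{OSW}. The exponential maps are smooth \cite{EKW,EK}. For Sobolev metrics of order greater than $1/2$ they are also Fredholm \cite{MP}, whereas Fredholmness fails for three-dimensional ideal fluids \cite{EMP}.

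Bauer, Kolev and Preston \cite{BKP} studied the critical order $1/2$. Their results are naturally expressed through the flow $\eta$ of $u$ and the \emph{angle}
\begin{equation}\label{angle}
\theta(t,x)=\int_0^t\omega\big(s,\eta(s,x)\big)\,ds .
\end{equation}
They proved that the exponential map of the $\mu H^{1/2}$-metric is not Fredholm along the geodesic of rigid rotations. They also proved that a geodesic segment is not minimizing if $\theta(\cdot,x)$ changes on it by more than $4\pi/3$ for some $x$. For the Wunsch equation they established the Beale--Kato--Majda criterion \cite{BKM} in terms of $\int_0^T\norm{\omega}_{L^\infty}dt$, and they extended a blowup theorem of Castro and C\'ordoba \cite{CC}. Finally, they conjectured that a solution blows up at time $T$ if and only if
\begin{equation}\label{conjecture}
\int_0^T\abs{\omega\big(t,\eta(t,x_0)\big)}\,dt=\infty\qquad\text{for some }x_0\in S^1 .
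\end{equation}

Preston and Washabaugh \cite{PW} later showed that every nonconstant solution of the Wunsch equation blows up. This makes non-Fredholmness of the homogeneous metric a delicate matter. The rotations are not available as a geodesic, and the criterion of \cite{BKP} applies only if $\theta$ becomes large before the blowup time. To our knowledge no such geodesic has been exhibited.

\textbf{Contributions of the article:}
In Section~\ref{sec:fredholm} we determine exactly where the exponential maps are Fredholm. For all three metrics, and for all data in $H^q$ with $q>3/2$,
\[
(d\exp)_{tu_0}\text{ is Fredholm}\quad\Longleftrightarrow\quad \theta(t,x)\notin\pi\ZZ\setminus\{0\}\ \text{ for every }x ,
\]
and the index is then zero (Theorem~\ref{thm:fredholm}). The constant $4\pi/3$ is replaced by $\pi$, which is the exact threshold between finite and infinite Morse index (Theorem~\ref{thm:morse}). We then construct geodesics of the homogeneous metric with arbitrarily large angle (Theorem~\ref{thm:large}). Its exponential map therefore fails to be Fredholm on an open set. This set is dense in the domain for the $H^s$ topology when $s<3/2$, and it accumulates at the origin in $H^{3/2}$ (Corollary~\ref{cor:critical}).

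In Section~\ref{sec:blowup} we settle conjecture \eqref{conjecture}. It is false: for a cone of initial data containing $-\sin x$, the solution blows up while $\abs{\theta}<\pi$, and the exponential map is Fredholm along the entire geodesic (Theorem~\ref{thm:bounded}). The correct statement is Theorem~\ref{thm:BKM}. Blowup occurs if and only if the integral in \eqref{conjecture}, as a function of $x_0$, is somewhere infinite or has a jump of size at least $1/10$. In particular, the supremum in the Beale--Kato--Majda criterion can be moved outside the time integral, provided that finiteness is replaced by smallness near $T$.

Several of our tools have a history. The reduction of the Jacobi equation to an ODE along each trajectory follows Preston \cite{Pre06}, and the microlocal view of the exponential map is due to Shnirelman \cite{Shn}. The planar central force system of Section~\ref{sec:angle} comes from \cite{BKP}; see also \cite{Pre21}. Superposing perturbations at widely separated scales is familiar from Bourgain and Li \cite{BL}. The proof of Proposition~\ref{prop:cone} is a penalized form of the Nagumo--Brezis invariance argument \cite{Bre}. Related work on singularities includes the self-similar profiles on the line of \cite{HQWW}, the periodic blowup solutions for $0<a<1$ of \cite{HQS}, and the spatially localized criterion for the Euler equations of \cite{CW}. We do not use those results.

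Results of \cite{BKP} are quoted with the numbering of the arXiv version. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(S^1)$.

\section{Geometric background material}

\subsection{The geodesic equation}

Let $A=\Lambda+\mu$ or $A=\Lambda+1$, and let $q>3/2$. The geodesic spray is a smooth vector field on the tangent bundle of the group $\mathcal D^q$ of $H^q$ diffeomorphisms; see \cite{EK} and \cite[Theorem~6, Remark~7]{BKP}. Hence the set $\mathcal U^q$ of those $u_0\in H^q$ whose geodesic exists on $[0,1]$ is open, the geodesic depends smoothly on $u_0$, and
\[
\exp\colon\mathcal U^q\to\mathcal D^q,\qquad u_0\mapsto\eta(1),
\]
is smooth and a local diffeomorphism near $0$. Writing $r=\eta_x$, equation \eqref{main} is equivalent to
\begin{equation}\label{conservation}
r^2\,\omega\circ\eta=\omega_0 .
\end{equation}
Smooth solutions satisfy the standard energy inequalities
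\begin{equation}\label{energy}
\frac{d}{dt}\norm{\omega}_{H^k}\le C_k\big(\norm{u_x}_{L^\infty}+\norm{\omega}_{L^\infty}\big)\norm{\omega}_{H^k},\qquad k\ge1 .
\end{equation}
They therefore continue as long as $\norm{u_x}_{L^\infty}+\norm{\omega}_{L^\infty}$ is integrable in time. In particular, a smooth $u_0\in\mathcal U^q$ generates a smooth geodesic on $[0,1]$. We denote the lifespan by $T_*$.

For $A=\Lambda+\mu$ the mean of $u$ is conserved, and the mean-zero solutions are the solutions of the Wunsch equation \cite[Lemma~4]{BKP}. Their flows, taken modulo $\eta\sim\eta+c$, are the geodesics of the $\dot H^{1/2}$-metric. Thus the homogeneous exponential map is obtained by restricting that of the $\mu H^{1/2}$-metric to mean-zero fields and composing with the quotient map. We use the symbols $\exp$ and $\mathcal U^q$ in this case too.

\subsection{The angle}\label{sec:angle}

By \eqref{angle} and \eqref{conservation},
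\[
\theta=\omega_0\,j,\qquad\text{where } j(t,x)=\int_0^t\frac{ds}{r(s,x)^2}.
\]
So $\abs{\theta}$ is nondecreasing in $t$. Replacing $u_0$ by $tu_0$ replaces $\theta(1,\cdot)$ by $\theta(t,\cdot)$.

For a smooth real function $w=\sum c_ne^{inx}$, Theorem~17 of \cite{BKP} states that
\begin{equation}\label{F}
F[w]:=-ww_{xx}-H(wHw_{xx})=2\sum_{k\ge1}(2k-1)\abs{\phi_k}^2,\qquad \phi_k(x)=\sum_{n\ge k}c_ne^{inx}.
\end{equation}
Now let $A=\Lambda+\mu$, which includes the Wunsch equation. Apply $H$ to \eqref{main} and use the identity $2H(u_xHu_x)=(Hu_x)^2-u_x^2$. This gives
\[
u_{tx}+uu_{xx}+u_x^2=\omega^2-\mu(u)^2-F[u].
\]
Together with \eqref{main}, it shows that $z=re^{i\theta}$ satisfies
\begin{equation}\label{solar}
\frac{z_t}{z}=(u_x+i\omega)\circ\eta,\qquad z_{tt}=-\big(F[u]\circ\eta+\mu(u)^2\big)z,\qquad z(0,x)=1 .
\end{equation}
For each $x$, therefore, $\theta$ is the polar angle of a point in the plane moving under an attracting central force.

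\section{Fredholmness of the exponential map}\label{sec:fredholm}

\subsection{The Jacobi equation modulo compact operators}

Let $A=\Lambda+\mu$ or $\Lambda+1$, and let $\eta$ be a smooth geodesic. Define
\[
\Omega_tv=r^2\big(A[(rv)\circ\eta^{-1}]\big)\circ\eta .
\]
This operator is symmetric, positive and invertible. By the change of variables formula it is a pseudodifferential operator of order one, smooth in $t$, with principal symbol $r^2\abs{\xi}$.

Consider a variation through geodesics with $\delta u_0=w$, and write $\delta\eta=rv$. The flow equation gives $(\delta u)\circ\eta=rv_t$. Varying \eqref{conservation} then gives the Jacobi equation in the integrated form
\begin{equation}\label{jacobi}
\Omega_tv_t+2\omega_0v_x+\omega_0'v=Aw,\qquad v(0)=0 .
\end{equation}

\begin{theorem}\label{thm:fredholm}
Consider any of the three metrics, and let $q>3/2$ and $u_0\in\mathcal U^q$. Then $(d\exp)_{u_0}$ is Fredholm in $H^q$ if and only if
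\[
\theta(1,x)\notin\pi\ZZ\setminus\{0\}\qquad\text{for every }x\in S^1 .
\]
In that case its index is zero. If $\omega_0$ has a zero, as it always does for the $\dot H^{1/2}$-metric, the condition is equivalent to $\max_x\abs{\theta(1,x)}<\pi$.
\end{theorem}

\begin{proof}
The homogeneous case follows from the $\mu H^{1/2}$ case, because the inclusion of mean-zero fields and the differential of the quotient map are Fredholm, of indices $-1$ and $1$. So assume that $A$ is invertible. Put
\[
y=rj\,\frac{\sin\theta}{\theta},\qquad E_\theta=\cos\theta+(\sin\theta)H .
\]
We claim that, with $y$ and $\theta$ evaluated at $t=1$,
\begin{equation}\label{parametrix}
\partial_x\circ(d\exp)_{u_0}-yE_\theta\,\partial_x\colon H^q\to H^{q-1}\quad\text{is compact.}
\end{equation}

First let $u_0$ be smooth. Up to operators of order $-1$ applied to $v$ and $w$, equation \eqref{jacobi} reads
\begin{equation}\label{model}
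v_t=2\omega_0r^{-2}Hv+r^{-2}w .
\end{equation}
Let $v^0=r^{-1}yE_\theta w$. Then $v^0(0)=0$ and $v^0_t=r^{-2}\big(\cos2\theta+(\sin2\theta)H\big)w$. The operator $H^2+1$ is smoothing, and so are the commutators of $H$ with smooth functions. Hence $v^0$ solves \eqref{model} up to a smoothing operator applied to $w$. It follows that
\[
(v-v^0)_t=L_t(v-v^0)+K_tw ,
\]
with $L_t$ of order $0$ and $K_t$ of order $-1$. By Gronwall's inequality, $w\mapsto(v-v^0)(1)$ is bounded from $H^q$ to $H^{q+1}$. Since $(d\exp)_{u_0}w=rv|_{t=1}$, we obtain \eqref{parametrix}.

For general $u_0$, note that $y$ and $\theta$ belong to the Banach algebra $H^{q-1}$ and depend continuously on $u_0\in\mathcal U^q$. Both terms of \eqref{parametrix} are therefore continuous in $u_0$ for the operator norm. Smooth data are dense, and the claim follows.

The operator $\partial_x\colon H^q\to H^{q-1}$ is Fredholm of index zero, so it remains to study $yE_\theta$ on $H^{q-1}$. The commutator of $H$ with any element of $H^{q-1}$ is compact, since it has finite rank for trigonometric polynomials. Thus $E_{-\theta}$ inverts $E_\theta$ modulo compact operators. The homotopy $E_{s\theta}$, $0\le s\le1$, shows that $E_\theta$ has index zero.

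If $y$ has no zero, multiplication by $y$ is invertible. Suppose instead that $y(x_0)=0$. For smooth $\chi\ne0$, let $\chi_n$ be $\chi e^{inx}$ normalized in $H^{q-1}$. Then $\chi_n\to0$ weakly, and dominated convergence in Fourier space gives
\[
\norm{y\chi_n}_{H^{q-1}}\to\norm{y\chi}/\norm{\chi}.
\]
The limit is arbitrarily small when $\chi$ is supported near $x_0$. A Fredholm operator is uniformly bounded below, in the limit, on weakly null unit sequences. So multiplication by $y$ is not Fredholm.

Finally, $y(x)=0$ exactly when $\theta(1,x)\in\pi\ZZ\setminus\{0\}$. The last assertion holds because $\theta(1,\cdot)$ is continuous and vanishes wherever $\omega_0$ does.
\end{proof}

For the homogeneous metric, once $\max_x\abs{\theta}$ has reached $\pi$, every later point of the geodesic is thus conjugate to the identity, in the sense that $d\exp$ is not invertible there.

\subsection{The Morse index along arbitrary geodesics}

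By \cite[Lemma~10]{BKP} and an integration by parts in time, the index form of a smooth geodesic on $[t_1,t_2]$ is
\[
I(v)=\int_{t_1}^{t_2}\Big(\ip{\Omega_tv_t}{v_t}+2\ip{\omega_0v_x}{v_t}\Big)\,dt,\qquad v(t_1)=v(t_2)=0 .
\]
The Morse index is the supremum of the dimensions of the subspaces on which $I$ is negative definite. The next result sharpens \cite[Theorem~14]{BKP}.

\begin{theorem}\label{thm:morse}
Let $\eta$ be a smooth geodesic of any of the three metrics, and put
\[
\Delta=\max_x\abs{\theta(t_2,x)-\theta(t_1,x)}.
\]
The Morse index of $\eta|_{[t_1,t_2]}$ is infinite if $\Delta>\pi$ and finite if $\Delta<\pi$.
\end{theorem}

\begin{proof}
Assume first that $A$ is invertible. Let $J=j(t_2,\cdot)-j(t_1,\cdot)$ and $\tilde\jmath=j-j(t_1,\cdot)$, so that $\Delta=\max\abs{\omega_0}J$.

Suppose that $\Delta>\pi$. For a real smooth function $\varphi$, take
\[
v_n=\re\big(e^{inx}e^{-i\theta}\chi\big),\qquad \chi=\varphi(x)\sin(\pi\tilde\jmath/J).
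\]
Using the principal symbol of $\Omega_t$ and $\theta_t=\omega_0r^{-2}$, we find
\[
\lim_{n\to\infty}\frac{I(v_n)}{n}=\frac12\iint\Big(r^2\chi_t^2-\frac{\omega_0^2}{r^2}\chi^2\Big)\,dx\,dt=\frac14\int\frac{\pi^2-\omega_0^2J^2}{J}\,\varphi^2\,dx .
\]
The limit is negative definite on functions supported in the nonempty open set $\{\abs{\omega_0}J>\pi\}$. The convergence is uniform on the unit sphere of each finite-dimensional space of such functions, so the index is infinite.

Suppose that $\Delta<\pi$. Choose $\kappa\in(\Delta,\pi)$ and set
\[
k=\kappa/J>\abs{\omega_0},\qquad s=k\tan\big(k(\tilde\jmath-J/2)\big).
\]
The function $s$ is smooth, and $s_t=(k^2+s^2)/r^2$. Let $S=\frac12(s\Lambda+\Lambda s)$ and $B=\omega_0\partial_x+S$. We add $\int\frac{d}{dt}\ip{Sv}{v}\,dt=0$ to $I$ and complete the square in $v_t$. This yields
\[
I(v)\ge\int\ip{(S_t-B^*\Omega_t^{-1}B)v}{v}\,dt .
\]
The operator on the right has principal symbol $(k^2-\omega_0^2)r^{-2}\abs{\xi}>0$. By G\aa rding's inequality,
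\[
I(v)\ge c\int\norm{v}_{H^{1/2}}^2dt-C\int\norm{v}^2dt .
\]
Directly from its definition, $I(v)\ge c\int\norm{v_t}_{H^{1/2}}^2dt-C\int\norm{v}_{H^{1/2}}^2dt$. A convex combination of the two bounds gives
\[
I(v)\ge c\int\norm{v_t}_{H^{1/2}}^2dt-C\int\norm{v}^2dt .
\]
The space $H^1_0((t_1,t_2);H^{1/2})$ embeds compactly in $L^2((t_1,t_2)\times S^1)$. Hence $I$ is positive definite on a subspace of finite codimension.

For the homogeneous metric the index form is
\[
I_0(v)=I(v)-\frac1{2\pi}\int_{t_1}^{t_2}\Big(\int r^2v_t\,dx\Big)^2dt ,
\]
where $I$ belongs to the $\mu H^{1/2}$-metric. Since $I_0\le I$, the first assertion carries over. The form $I_0$ is defined modulo the vertical fields $c(t)/r$ with $c(t_1)=c(t_2)=0$. Adding such a field changes $\int r^2v_t\,dx$ by $2\pi c'$, so we may assume that this integral is independent of $t$. On the hyperplane where it vanishes, $I_0=I$. The second assertion follows.
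\end{proof}

\subsection{Large angles for the homogeneous metric}

In this subsection all solutions are smooth and have mean zero. The idea is that a perturbation at a very small scale strengthens the force in \eqref{solar}. The resulting gain in angle can be bounded below in terms of the angle alone, so the construction can be repeated. We begin with two estimates for the force.

\begin{lemma}\label{lem:force}
Let $w$ be smooth and $D=(\norm{w_x}\norm{w_{xx}})^{1/2}$. There is an absolute constant $C$ such that, at every point and for every $L\ge2$,
\[
F[w]\le CD^2,\qquad \abs{w_x+i\Lambda w}\le C\big(F[w]\log L\big)^{1/2}+CL^{-1/2}D .
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is not constant. Put $k_0=\norm{w_{xx}}/\norm{w_x}\ge1$. By Cauchy--Schwarz,
\begin{equation}\label{tails}
\abs{\phi_k}\le C\min\big(k^{-1/2}\norm{w_x},\,k^{-3/2}\norm{w_{xx}}\big).
\end{equation}
Splitting the sum \eqref{F} at $k_0$ gives the first estimate. For the second, write $w_x+i\Lambda w=2i\sum_{k\ge1}\phi_k$. By \eqref{tails}, the terms with $k\le k_0/L$ or $k>Lk_0$ contribute at most $CL^{-1/2}D$. For the remaining terms $\sum1/k\le1+2\log L$, and we use Cauchy--Schwarz and \eqref{F}.
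\end{proof}

\begin{proposition}\label{prop:gain}
Given $0<\alpha\le\beta<\infty$, there is $\gamma>0$ with the following property. Let $u$ solve the Wunsch equation on $[0,1]$, and suppose that $\alpha\le\abs{\theta(1,x_0)}\le\beta$. Then for all sufficiently small $\eps>0$ there is a solution $u^\eps$ on $[0,1]$ with $\omega^\eps_0(x_0)=\omega_0(x_0)$ and
\[
\abs{\theta^\eps(1,x_0)}\ge\abs{\theta(1,x_0)}+\gamma,\qquad
\norm{u_0^\eps-u_0}_{H^s}\le C\abs{\omega_0(x_0)}\,\eps^{3/2-s}\quad(1\le s\le\tfrac32),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Translations, the reflection $u\mapsto-u(t,-x)$ and the scalings $u\mapsto\kappa u(\kappa t,x)$ allow us to assume that $x_0=0$ and $\omega_0(0)=1$. The time interval becomes some $[0,T]$. Fix an odd function $G\in C_c^\infty(-1,1)$ with $\int G(x)x^{-1}dx=-\pi$, and set
\[
\omega_0^\eps(x)=\omega_0(x)+aG(x/\eps),\qquad \abs{x}\le\pi .
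\]
The amplitude $a\in(0,1)$ will depend only on $\beta$. The bound on $u_0^\eps-u_0$ follows by interpolation between $H^1$ and $H^2$.

The differences $w=u^\eps-u$ and $\zeta=\omega^\eps-\omega=\Lambda w$ satisfy $w_x=-H\zeta$ and
\begin{equation}\label{difference}
\zeta_t+u^\eps\zeta_x+2u^\eps_x\zeta+2\omega w_x+\omega_xw=0 .
\end{equation}
Let
\[
X(t)=\eta(t,0),\qquad \lambda(t)=r(t,0),\qquad \tau(t)=\theta(t,0)=\int_0^t\lambda^{-2}\le\beta ,
\]
and define
\[
N^2=\eps^{-1}\lambda^3\norm{\zeta}^2+\eps\lambda^5\norm{\zeta_x}^2 .
\]
Then $N(0)=a\norm{G}_{H^1(\RR)}$. Below, $C_0$ and $c_0$ denote positive absolute constants. The constants in $O(\cdot)$, and the rates in $o(1)$ as $\eps\to0$, may depend on $u$ and $a$ but not on $t$. Since $\zeta$ has mean zero,
\begin{equation}\label{supnorm}
\norm{\zeta}_{L^\infty}+\norm{w_x}_{L^\infty}\le C_0\big(\norm{\zeta}\norm{\zeta_x}\big)^{1/2}\le C_0\lambda^{-2}N .
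\end{equation}
We work at first on an initial time interval on which $u^\eps$ exists and $N\le2N(0)$. On it $\norm{w}_{L^\infty}+\norm{\zeta}=O(\eps^{1/2})$ and $\norm{\zeta_x}=O(\eps^{-1/2})$. By \eqref{energy} and \eqref{supnorm}, also $\norm{\zeta_{xx}}=O(\eps^{-3/2})$.

\emph{Step 1: the perturbation stays localized.} Write \eqref{difference} as
\[
\zeta_t=-(u\zeta)_x-u_x\zeta-2\omega w_x-\omega_xw-(w\zeta)_x-w_x\zeta
\]
and pair it with $p=\Lambda^{-1}w$. The left side gives $\frac12\frac{d}{dt}\norm{w}^2$. We have $p_x=-Hw$ and $\norm{p}_{H^1}\le C_0\norm{w}$. The first term on the right gives $\frac12\int u_x(Hw)^2$. The next three give $O(\norm{w}^2)$, after moving the derivative off $w$. The last two are bounded by $C_0\norm{\zeta}^2\norm{w}=O(\eps)\norm{w}$. Since $\norm{w(0)}\le C_0\norm{\zeta(0)}_{L^1}=O(\eps)$, we get
\[
\norm{w}=O(\eps).
\]

Now let $\psi=e^{i(x-X(t))}-1$. Then $\abs{\psi_t+u^\eps\psi_x}\le O(1)\abs{\psi}+\norm{w}_{L^\infty}$. The commutator $[\psi,H]$ has finite rank, and $\norm{[\psi,H]\zeta}\le C_0\norm{w}$. Multiplying \eqref{difference} by $\psi$, we find
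\[
\frac{d}{dt}\norm{\psi\zeta}\le O(1)\norm{\psi\zeta}+O(\eps).
\]
Initially $\norm{\psi\zeta}=O(\eps^{3/2})$. Gronwall's inequality and interpolation with the $H^2$ bound give
\begin{equation}\label{localized}
\norm{\psi\zeta}=O(\eps),\qquad \norm{\psi\zeta_x}=O(\eps^{-1/4}).
\end{equation}

\emph{Step 2: the solution exists on $[0,T]$.} From \eqref{difference},
\begin{align*}
\frac{d}{dt}\norm{\zeta}^2&=-3\int u_x^\eps\zeta^2+4\int\omega\,\zeta H\zeta-2\int\omega_xw\zeta,\\
\frac{d}{dt}\norm{\zeta_x}^2&=-5\int u_x^\eps\zeta_x^2+4\int\omega\,\zeta_xH\zeta_x-4\int w_{xx}\zeta\zeta_x-2\int(2u_{xx}\zeta+3\omega_xw_x+\omega_{xx}w)\zeta_x .
\end{align*}
The last integrals in the two lines are $O(\eps^{3/2})$ and $O(1)$. In the other terms we use
\[
u_x=\lambda'/\lambda+O(\abs{\psi}),\qquad \omega=\lambda^{-2}+O(\abs{\psi}),\qquad \int\zeta H\zeta=\int\zeta_xH\zeta_x=0 .
\]
By \eqref{localized}, the errors are $O(\eps^{3/2})$ in the first line and $O(\eps^{-3/4})$ in the second. The terms containing $\lambda'/\lambda$ cancel against the derivatives of the weights in $N^2$. The cubic terms are controlled by \eqref{supnorm}. Since $d\tau=\lambda^{-2}dt$, we arrive at
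\[
\frac{d}{d\tau}N^2\le C_0N^3+O(\eps^{1/4}).
\]
If $a\beta$ is below an absolute constant and $\eps$ is small, this implies $N^2\le3N(0)^2$, which improves our assumption. By \eqref{supnorm} and \eqref{energy}, the solution exists on $[0,T]$ with $N\le C_0a$.

\emph{Step 3: the force increases.} The trajectory $X^\eps(t)=\eta^\eps(t,0)$ satisfies $X^\eps-X=O(\eps^{1/2})$. We make the classical Liouville substitution $z^\eps(t,0)=\lambda(t)Z(\tau(t))$. By \eqref{solar} we have $\lambda''=\lambda^{-3}-F[u](X)\lambda$, and therefore
\[
Z_{\tau\tau}+(1+g)Z=0,\qquad g=\lambda^4\big(F[u^\eps](X^\eps)-F[u](X)\big).
\]
The cross term between $u$ and $w$ in the quadratic form \eqref{F} is $O(\norm{w_x})$, by \eqref{tails} and the smoothness of $u$. Hence
\[
g=\lambda^4F[w](X^\eps)+o(1).
\]
The first identity in \eqref{solar} shows that
\[
m:=\frac{Z_\tau}{Z}-i=\lambda^2(w_x+i\zeta)(X^\eps)+o(1).
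\]
Our choice of $G$ makes $m(0)=w_x(0,0)$ real and equal to $-a+o(1)$. By \eqref{supnorm} and Lemma~\ref{lem:force}, we have $\abs{m}\le C_0a$ and $\abs{g}\le C_0a^2$ for small $\eps$. Now
\[
m_\tau=-2im-m^2-g ,
\]
so $\abs{m}$ decreases at a rate at most $C_0a^2$. If $a\beta$ is below an absolute constant, it follows that $\abs{m}\ge a/2$ throughout. We fix such an $a$.

We apply the second estimate of Lemma~\ref{lem:force}, in which $\lambda^2D\le N\le C_0a$. Choose the absolute constant $L$ so that the last term, multiplied by $\lambda^2$, is at most $a/4$. We conclude that, for small $\eps$,
\[
g\ge c_0a^2\qquad\text{on }[0,\tau(T)] .
\]

\emph{Step 4: the angle increases.} Consider $Z_{\tau\tau}+VZ=0$ with $Z(0)=1$ and $Z_\tau(0)=b+i$, where $b$ is real. Variation of constants gives, for the continuous argument of $Z$,
\[
\delta\arg Z(\tau)=\abs{Z(\tau)}^{-2}\int_0^\tau\delta V(\sigma)\Big(\im\big(\overline{Z(\sigma)}Z(\tau)\big)\Big)^2d\sigma .
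\]
So $\arg Z(\tau)$ is strictly increasing in $V$ for $\tau>0$. For $V=1$ and $b=-a$, the function $Ze^{-i\tau}=1-ae^{-i\tau}\sin\tau$ has positive real part and nonnegative imaginary part, whence $\arg Z\ge\tau$. For $V=1+c_0a^2$ and $b=-a$ we therefore have $\arg Z\ge\tau+2\gamma$ on $[\alpha,\beta]$, where $\gamma>0$ depends only on $\alpha$ and $\beta$. By continuity in $b$ and monotonicity in $V$,
\[
\theta^\eps(T,0)=\arg Z(\tau(T))\ge\theta(T,0)+\gamma
\]
for small $\eps$.
\end{proof}

\begin{theorem}\label{thm:large}
Consider the $\dot H^{1/2}$-metric, and let $q>3/2>s$ and $M>0$. The set
\[
\big\{u_0\in\mathcal U^q:\ \max\nolimits_x\abs{\theta(1,x)}>M\big\}
\]
is open in $H^q$, and its smooth elements are dense in $\mathcal U^q$ for the $H^s$ topology. In particular, the exponential map fails to be Fredholm on a nonempty open set, and there are smooth geodesics consisting of arbitrarily many consecutive segments of infinite Morse index.
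\end{theorem}

\begin{proof}
The set is open because $\theta(1,\cdot)$ depends continuously on $u_0$. For density we may assume $s\ge1$, and it suffices to approximate a smooth nonzero $u_0\in\mathcal U^q$. Choose $x_0$ with $\alpha=\abs{\theta(1,x_0)}>0$. If $\alpha\le M$, apply Proposition~\ref{prop:gain} repeatedly at $x_0$, with this $\alpha$ and with $\beta=M$. The angle exceeds $M$ after at most $1+M/\gamma$ steps, and each step changes the data by an arbitrarily small amount in $H^s$. The last sentence follows from Theorems~\ref{thm:fredholm} and~\ref{thm:morse}.
\end{proof}

\section{Blowup}\label{sec:blowup}

\subsection{A Beale--Kato--Majda criterion along trajectories}

The following theorem strengthens \cite[Theorem~15]{BKP} and is the correct form of conjecture \eqref{conjecture}.

\begin{theorem}\label{thm:BKM}
Let $u$ be a smooth solution of \eqref{main} on $[0,T)$, $T<\infty$, for the $\dot H^{1/2}$- or the $\mu H^{1/2}$-metric. Put
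\[
\Theta(x)=\int_0^T\abs{\omega\big(t,\eta(t,x)\big)}\,dt\in[0,\infty].
\]
The following are equivalent:
\begin{enumerate}
\item the solution extends smoothly beyond $T$;
\item $\Theta$ is finite and continuous;
\item $\Theta$ is finite, and $\limsup_{x'\to x}\Theta(x')<\Theta(x)+\frac1{10}$ for every $x$;
\item for some $t_0<T$ we have $\sup_x\int_{t_0}^T\abs{\omega(t,\eta(t,x))}\,dt\le\frac1{10}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). The continuous functions $\abs{\theta(t,\cdot)}$ increase to $\Theta$. So each $x$ has a neighborhood on which $\Theta-\abs{\theta(t_x,\cdot)}<1/10$ for some $t_x<T$. A finite subcover gives (4).

Now assume (4). Restarting the flow at $t_0$, we may suppose that $t_0=0$, so that $\abs{\theta}\le1/10$. Constants $C$ may depend on the solution.

\emph{Step 1: polynomial bounds.} The function $h=\re z=r\cos\theta$ is positive, hence concave in $t$ by \eqref{solar}. For $T/2\le t\le s<T$ this implies
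\[
\abs{h_t(t)}\le\frac{h(t)}{T-t},\qquad h(s)\le2h(t).
\]
Since $(\tan\theta)_t=\omega_0/h^2$, integration over $[t,T)$ gives
\[
\frac{\abs{\omega_0}(T-t)}{4h(t)^2}\le\tan\frac1{10}.
\]
Moreover $\abs{\omega\circ\eta}\le\abs{\omega_0}/h^2$ and $h_t/h=u_x\circ\eta-(\omega\circ\eta)\tan\theta$. For $t\ge T/2$ we obtain
\[
\norm{\omega}_{L^\infty}\le\frac{0.41}{T-t},\qquad \norm{u_x}_{L^\infty}\le\frac{1.05}{T-t}.
\]
As $\norm{u_{xx}}=\norm{\omega_x}$,
\[
\frac{d}{dt}\norm{\omega_x}^2=-5\int u_x\omega_x^2-4\int u_{xx}\omega\omega_x\le\frac{7}{T-t}\norm{\omega_x}^2 .
\]
Thus, for small $\delta>0$ and all $t\le T-\delta$,
\begin{equation}\label{poly}
\norm{\omega}_{L^\infty}\le C\delta^{-1},\qquad \norm{\omega_x}\le C\delta^{-7/2}.
\end{equation}

\emph{Step 2: the strain along a trajectory.} We split the singular integral $u_x=-H\omega$ at the distance $\ell=\delta^7$. The inner part is at most $C\ell^{1/2}\norm{\omega_x}\le C$. Hence, for $t\le T-\delta$,
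\begin{equation}\label{split}
\abs{u_x(t,X)}\le C+\frac1\pi\sum_\pm\int_\ell^\pi\abs{\omega(t,X\pm d)}\,\frac{dd}{d}.
\end{equation}
Fix $x$ and take $X=\eta(t,x)$. We treat the sign $+$; the other is symmetric. Write $X+d=\eta(t,x')$ with $x<x'<x+2\pi$, and put
\[
\rho(t,x')=\abs{\omega\big(t,\eta(t,x')\big)}^{1/2},\qquad S(x')=\int_x^{x'}\abs{\omega_0}^{1/2}.
\]
By \eqref{conservation}, the measure $dS$, which does not depend on time, equals $\rho$ times Lebesgue measure in the variable $d$. The integral in \eqref{split} is therefore $\int\rho\,d^{-1}\,dS$.

The part where $S\le\delta^{15/2}$ is at most $C\delta^{-1/2}\ell^{-1}\delta^{15/2}=C$, by \eqref{poly}. For the rest, Cauchy--Schwarz gives
\[
S(x')^2\le d\int_x^{x'}\rho\,dS .
\]
So the remaining part is at most
\[
\int_{\{S>\delta^{15/2}\}}\frac1{S(x')^2}\int_x^{x'}\rho(t,x')\rho(t,x'')\,dS(x'')\,dS(x').
\]
Here the domain of integration is independent of $t$. By (4) and Cauchy--Schwarz,
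\[
\int_0^T\rho(t,x')\rho(t,x'')\,dt\le\frac1{10}.
\]
The time integral of the remaining part is thus at most
\[
\frac1{10}\int_{\{S>\delta^{15/2}\}}\frac{dS}{S}\le C+\frac34\log\frac1\delta .
\]
Adding the two signs, we have, uniformly in $x$,
\[
\abs{\log r(T-\delta,x)}\le\int_0^{T-\delta}\abs{u_x\big(t,\eta(t,x)\big)}\,dt\le C+\frac{3}{2\pi}\log\frac1\delta .
\]

\emph{Step 3: continuation.} By \eqref{conservation}, the last bound gives
\[
\norm{\omega(T-\delta)}_{L^\infty}\le C\delta^{-3/\pi}.
\]
Then \eqref{split} gives $\norm{u_x(T-\delta)}_{L^\infty}\le C\delta^{-3/\pi}\log(1/\delta)$. Both bounds are integrable because $3<\pi$, and \eqref{energy} yields (1).
\end{proof}

Recall that $\exp$ is a local diffeomorphism near $0$ in $H^q$ for every $q>3/2$. We can now show that this fails badly at the endpoint.

\begin{corollary}\label{cor:critical}
For the $\dot H^{1/2}$-metric and any $M>0$, there are smooth data, arbitrarily small in $H^{3/2}$, whose geodesics exist on $[0,1]$ and satisfy $\max_x\abs{\theta(1,x)}>M$. In particular, the points where $\exp$ is not Fredholm accumulate at $0$ in $H^{3/2}$.
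\end{corollary}

\begin{proof}
We may assume $M\ge1$. For $\delta>0$ let
\[
u_0=-\delta\sum_{n=2}^K\frac{\sin nx}{n^2\log n},
\]
with $K$ so large that $u_0'(0)<-1$. Then $\norm{u_0}_{H^{3/2}}\le C\delta$. Summation by parts for $n>1/\abs{x}$, together with $\abs{\sin nx}\le n\abs{x}$ for the other $n$, gives $\norm{\omega_0}_{L^\infty}\le C\delta$. Both constants are independent of $K$.

Since $\omega_0(0)=0$, the function $r(t,0)=z(t,0)$ is concave by \eqref{solar}, so $T_*<1$. By Theorem~\ref{thm:BKM} there are $t<T_*$ and $x_0$ with $\abs{\theta(t,x_0)}>1/10$. Starting from $tu_0$, apply Proposition~\ref{prop:gain} at $x_0$, with $\alpha=1/10$ and $\beta=M$, until the angle exceeds $M$. The number of steps is bounded in terms of $M$. The initial vorticity at $x_0$ never changes, so each step costs at most $C\delta$ in $H^{3/2}$. Now let $\delta\to0$.
\end{proof}

\subsection{Blowup with bounded angle}

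The Wunsch equation preserves odd functions. For
\begin{equation}\label{odd}
u=-\sum_{n\ge1}\frac{m_n}{n}\sin nx,\qquad \omega=-\sum_{n\ge1}m_n\sin nx ,
\end{equation}
it becomes $m_t=V(m)$, where
\begin{equation}\label{V}
2V(m)_n=\sum_{j=1}^{n-1}\Big(1+\frac nj\Big)m_jm_{n-j}-\sum_{l\ge1}\Big(\frac nl+\frac n{n+l}\Big)m_lm_{n+l}.
\end{equation}
Evaluating the $x$-derivative of \eqref{main} at $x=0$ shows that, for every rapidly decreasing sequence $m$,
\begin{equation}\label{moment}
\sum nV(m)_n=3\Big(\sum m_n\Big)\Big(\sum nm_n\Big).
\end{equation}

Positivity of the $m_n$ is not preserved by \eqref{V}, but a stronger property is. Let $\mathcal C$ be the cone of Hausdorff moment sequences,
\[
m_n=\int_{[0,1]}\lambda^{n-1}\,d\sigma(\lambda),\qquad n\ge1 ,
\]
where $\sigma$ is a finite nonnegative measure. The cone is closed under coordinatewise limits. The unit mass at $\lambda=0$ corresponds to $u=-\sin x$. Our first lemma says that $V$ does not point out of $\mathcal C$.

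\begin{lemma}\label{lem:tangent}
Let $P(\lambda)=\sum_{n\ge1}p_n\lambda^{n-1}$ have polynomially bounded real coefficients, and assume $P\ge0$ on $[0,1)$. Let $k\in\mathcal C$ come from a measure supported on finitely many zeros of $P$ in $[0,1)$. Then $\sum p_nV(k)_n\ge0$.
\end{lemma}

\begin{proof}
Put $\Phi(\lambda)=\lambda P(\lambda)$ and $Q=\Phi'=\sum np_n\lambda^{n-1}$. At every zero $\lambda\in[0,1)$ of $P$ we have $\Phi(\lambda)=Q(\lambda)=0$ and $P'(\lambda)\ge0$. We write $P[\kappa,\lambda]$ for the divided difference, which equals $P'(\lambda)$ when $\kappa=\lambda$.

By bilinearity it suffices to take two zeros $\kappa,\lambda$ of $P$ and to substitute $\kappa^{j-1}\lambda^{i-1}$ for each product $m_jm_i$, in the order written in \eqref{V}. We use
\[
\frac1j=\int_0^1s^{j-1}\,ds,\qquad \frac n{n+l}=1-l\int_0^1s^{n+l-1}\,ds .
\]
Multiplying the right side of \eqref{V} by $p_n$ and summing over $n$ gives
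\[
P[\kappa,\lambda]+\int_0^1Q[s\kappa,\lambda]\,ds-\sum_{l\ge1}\kappa^{l-1}\lambda^l\Big(\frac{Q(\lambda)}l+P(\lambda)-l\int_0^1s^lP(s\lambda)\,ds\Big).
\]
The first term is nonnegative. So is the last, with its sign, because $Q(\lambda)=P(\lambda)=0$.

If $\kappa>0$, the middle term is
\[
\frac1\kappa\int_0^\kappa\frac{\Phi'(s)}{s-\lambda}\,ds=\frac1\kappa\int_0^\kappa\frac{\Phi(s)}{(s-\lambda)^2}\,ds\ge0 .
\]
There are no boundary terms, since $\Phi$ vanishes at $0$ and $\kappa$, and to second order at $\lambda$. If $\kappa=0$, the middle term is $Q[0,\lambda]$. This is zero for $\lambda>0$ and equals $2P'(0)\ge0$ for $\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:cone}
If a smooth solution of the form \eqref{odd} has $m(0)\in\mathcal C$, then $m(t)\in\mathcal C$ for all $t\in[0,T_*)$.
\end{proposition}

\begin{proof}
Fix $T<T_*$, and let $M$ bound $\sum n\abs{m_n(t)}$ on $[0,T]$. Suppose that $m(t_0)\in\mathcal C$. For $\delta>0$ define
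\[
D(t)=\min_{k\in\mathcal C}\Big(\sum\big(m_n(t)-k_n\big)^2+\delta\sum nk_n\Big).
\]
The minimum is attained, by Fatou's lemma and the closedness of $\mathcal C$. The function $\sqrt D$ is Lipschitz in $t$, and $D(t_0)\le\delta M$.

Fix $t$, let $k$ be a minimizer with measure $\sigma$, and put $d=m(t)-k$. Since $\sum nk_n<\infty$, the measure $\sigma$ has no atom at $1$. Let
\[
P(\lambda)=\sum p_n\lambda^{n-1},\qquad p_n=\delta n-2d_n .
\]
Adding a small atom to $\sigma$ shows that $P\ge0$ on $[0,1)$. Multiplying $\sigma$ by constants shows that $\int P\,d\sigma=0$. The function $P$ is analytic in the unit disc, and
\[
P(\lambda)=\delta(1-\lambda)^{-2}+O\big((1-\lambda)^{-1}\big)\to\infty\qquad\text{as }\lambda\to1 .
\]
So $P$ has finitely many zeros in $[0,1)$, and $\sigma$ is supported on them. In particular $k$ decays exponentially, and Lemma~\ref{lem:tangent} applies.

Using the same $k$ as a competitor at later times, we bound the upper right derivative of $D$:
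\[
D^+(t)\le2\sum d_nV(m)_n\le2\sum d_n\big(V(m)-V(k)\big)_n+\delta\sum nV(k)_n .
\]
Let $\tilde u$ and $\tilde\omega$ correspond to $k$ under \eqref{odd}, and put $w=u-\tilde u$ and $\zeta=\omega-\tilde\omega$. Then
\[
\pi\sum d_n\big(V(m)-V(k)\big)_n=-\frac32\int\tilde u_x\zeta^2-\int(w\omega_x+2w_x\omega)\zeta\le C\Big(M+\sum k_n\Big)\sum d_n^2 ,
\]
with an absolute constant $C$.

Set $Y=D/\delta$, so that $\sum k_n\le\sum nk_n\le Y$ and $\sum d_n^2\le\delta Y$. With \eqref{moment} we obtain
\[
Y^+\le C(M+Y)Y,\qquad Y(t_0)\le M .
\]
Thus $Y$ is bounded independently of $\delta$ on $[t_0,t_0+\tau_0]\cap[0,T]$, where $\tau_0>0$ depends only on $M$. Letting $\delta\to0$ shows that $m(t)\in\mathcal C$ on that interval. Finitely many such intervals cover $[0,T]$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $u_0\ne0$ be smooth and of the form \eqref{odd} with $m\in\mathcal C$, for instance $u_0=-\sin x$. The solution of the Wunsch equation blows up at a finite time $T_*$. For $0\le t<T_*$ it satisfies
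\[
\max_x\abs{\theta(t,x)}<\pi,\qquad \frac{2}{3(T_*-t)}\le\norm{u_x(t)}_{L^\infty}\le\frac1{T_*-t}.
\]
Consequently
\[
\int_0^{T_*}\abs{\omega\big(t,\eta(t,x)\big)}\,dt\le\pi\qquad\text{for every }x ,
\]
and conjecture \eqref{conjecture} is false. Moreover $(d\exp)_{tu_0}$ is Fredholm for every $t<T_*$, and every compact segment of the geodesic has finite Morse index.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cone}, all $m_n(t)$ are nonnegative. Hence
\[
b:=\sum m_n=-u_x(t,0)=\norm{u_x}_{L^\infty}\ge\norm{\omega}_{L^\infty}.
\]
The Fourier coefficients $c_n=im_n/(2n)$, $n\ge1$, all have the same phase. Therefore $\abs{\phi_k(x)}\le\abs{\phi_k(0)}$, and \eqref{F} gives
\begin{equation}\label{maxforce}
0\le F[u](x)\le F[u](0)=\frac12\sum_{n,l}\frac{\min(n,l)^2}{nl}\,m_nm_l\le\frac{b^2}2 .
\end{equation}
The origin is fixed by the flow, and $\omega$ vanishes there. So \eqref{solar} gives $b'=b^2+F[u](0)$, and thus $b^2\le b'\le\frac32b^2$. This forces $T_*<\infty$. By \eqref{energy}, $b\to\infty$ as $t\to T_*$. Integrating $1\le-(1/b)'\le3/2$ over $[t,T_*)$ gives the stated rate.

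It remains to bound $\theta$ at a point $x$ with $\omega_0(x)\ne0$. Put
\[
y(t)=\frac{\im z(t,x)}{\omega_0(x)}=\frac{r\sin\theta}{\omega_0(x)},\qquad R(t)=r(t,0)>0 .
\]
By \eqref{solar},
\[
y''=-F[u](\eta(t,x))\,y,\qquad R''=-F[u](0)\,R ,
\]
with $y(0)=0$ and $y'(0)=R(0)=1$. As long as $y\ge0$, inequality \eqref{maxforce} gives $(y'R-yR')'\ge0$, and hence $(y/R)'\ge R^{-2}>0$. So $y$ has no zero in $(0,T_*)$, which means that $\abs{\theta(t,x)}<\pi$. The remaining assertions follow from Theorems~\ref{thm:fredholm} and~\ref{thm:morse}.
\end{proof}

We close with three questions that our results do not answer.
\begin{itemize}
\item Following \cite{Pre10}, it is asked in \cite{BKP} whether a blowup is preceded by an infinite sequence of conjugate pairs. Theorem~\ref{thm:bounded} shows that a blowup need not be preceded by even one segment of infinite Morse index. It does not exclude conjugate pairs of finite multiplicity accumulating at $T_*$.
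\item Theorem~\ref{thm:large} gives arbitrarily large angles, but with data depending on the angle. Is there a single smooth solution of the Wunsch equation for which $\theta$ is unbounded on $[0,T_*)$?
\item By Theorems~\ref{thm:BKM} and~\ref{thm:bounded}, the best constant that can replace $1/10$ in Theorem~\ref{thm:BKM} lies between $1/10$ and $\pi$. We do not know its value.
\end{itemize}

\end{document}
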